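\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{etheorem}{Existence Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\gb}{g_{\mathbf b}}
\newcommand{\Db}{\Delta_{\mathbf b}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Regularity of the stationary Boltzmann equation]{A short proof of $C^{1,\beta}$ regularity for the stationary Boltzmann equation in convex domains}
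\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kim showed that the stationary hard sphere Boltzmann equation, in a strictly convex domain with a nearly isothermal diffuse wall, has a solution of class $C^{1,\beta}$ away from the grazing set for every $\beta<1$. We give a short proof. One absorption estimate for finite differences, applied to the solution and then to its gradient, yields all the weighted bounds. One bound in their preprint, on the H\"older seminorm of $\nabla_vf$, fails as $v\to0$. We give a counterexample to it and prove the bound with the optimal power of $|v|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rarefied gas enclosed by an unevenly heated wall carries heat even in a steady state. Its distribution function solves
\begin{equation}\label{BE}
v\cdot\nabla_xF=\frac1{\mathrm{Kn}}Q(F,F),\qquad (x,v)\in\Om\times\R^3,
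\end{equation}
where $\mathrm{Kn}>0$ is the Knudsen number. For hard spheres,
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|\rho|\,\big[F_1(u-\rho e)F_2(v+\rho e)-F_1(u)F_2(v)\big]\dd e\dd u,\qquad \rho=(u-v)\cdot e .
\]
The wall has temperature $T_W$ and outward normal $n$, and it reflects diffusely. On $\gamma_-=\{x\in\p\Om,\ n(x)\cdot v<0\}$,
\begin{equation}\label{BC}
F(x,v)=M_W(x,v)\int_{\R^3}F(x,u)(n(x)\cdot u)_+\dd u,\qquad M_W=\frac{e^{-|v|^2/(2T_W)}}{2\pi T_W^2}.
\end{equation}

Esposito, Guo, Kim and Marra \cite{EGKM} solved \eqref{BE}--\eqref{BC} for nearly constant $T_W$, using the $L^2$--$L^\infty$ method of Guo \cite{G}. The obstacle to smoothness is the grazing set
\[
\gamma_0=\{(x,v)\in\p\Om\times\R^3:\ n(x)\cdot v=0\}.
\]
In a non-convex domain it emits discontinuities \cite{Kim}. In a convex domain, Guo, Kim, Tonon and Trescases \cite{GKTT} proved weighted $C^1$ bounds for the time-dependent equation, and showed that second derivatives can fail to exist at the wall. For the stationary equation, I-K.~Chen, Hsia and Kawagoe estimated first derivatives in the linearized diffuse problem \cite{CHK} and in the nonlinear inflow problem \cite{CHK2}. H.~Chen and Kim \cite{CK} reached $C^{1,\beta}$ for \eqref{BE}--\eqref{BC}. Their method has since been applied to other problems \cite{CK2,CJ}, but we know of no other proof of their theorem. This paper gives a much shorter one.

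We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$, and $A\sim B$ for a two-sided bound. Constants never depend on $T_W$. The constant $c>0$ may decrease from line to line, and $\vv=1+|v|$.

\subsection{Main Theorem}
Let $\Om=\{\xi<0\}$ be bounded and convex, with $\xi\in C^3(\R^3)$ and $\nabla^2\xi\ge cI$ on $\bar\Om$.

\begin{definition}[Kinetic distance, \cite{GKTT,CK}]
Put
\[
\ta(x,v)=\sqrt{|v\cdot\nabla\xi(x)|^2-2\xi(x)\,v\cdot\nabla^2\xi(x)v},\qquad \alpha=\chi_\varepsilon(\ta).
\]
Here $\varepsilon>0$ is small and fixed, and $\chi_\varepsilon$ is smooth, with $0\le\chi_\varepsilon'\le1$, $\chi_\varepsilon(s)=s$ for $s\le\varepsilon$ and $\chi_\varepsilon(s)=2\varepsilon$ for $s\ge4\varepsilon$. Extend the normal by $n=\chi'_{\varepsilon/2}(\operatorname{dist}(x,\p\Om))\nabla\xi/|\nabla\xi|$. Set $G=I-n\otimes n$ and $\nabla_\parallel=G(x)\nabla_x$.
\end{definition}

Thus $G$ is Lipschitz, $|G|\le1$, and $G$ is the tangential projection on $\p\Om$. Let $\mu$ be the centered Maxwellian of unit mass and temperature $T_0$. Gaussian weights refer to units in which $T_0=1$.

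\begin{mtheorem}
Fix $\mathrm{Kn},\mathfrak m,T_0>0$ and $0<\tilde\theta<\varrho<\frac14$, and let $w=e^{\tilde\theta|v|^2}$. Suppose $T_W\in C^1(\p\Om)$ and $\|T_W-T_0\|_\infty$ is sufficiently small. Then \eqref{BE}--\eqref{BC} has a unique solution $F=\mathfrak m\mu+\sqrt\mu f\ge0$ with
\[
\iint f\sqrt\mu\dd x\dd v=0,\qquad \|e^{\varrho|v|^2}f\|_\infty\lesssim\|T_W-T_0\|_\infty .
\]
It is $C^1$ on $(\bar\Om\times\R^3)\setminus\gamma_0$, and
\begin{equation}\label{C1}
w\alpha|\nabla_xf|+w|v||\nabla_\parallel f|+w|v|^2|\nabla_vf|\lesssim\|T_W-T_0\|_{C^1}.
\end{equation}
If $T_W\in C^2(\p\Om)$, then for every $0\le\beta<1$ the solution is locally $C^{1,\beta}$ in $(x,v)$ on the same set. For $x,y\in\Om$, with $\fa=\min\{\alpha(x,v),\alpha(y,v)\}/|v|$,
\begin{align}
w|v|^2\fa^{2+\beta}|\nabla_xf(x,v)-\nabla_xf(y,v)|&\lesssim_\beta\|T_W-T_0\|_{C^2}|x-y|^\beta,\label{Hx}\\
w|v|^2\fa^{1+\beta}|\nabla_\parallel f(x,v)-\nabla_\parallel f(y,v)|&\lesssim_\beta\|T_W-T_0\|_{C^2}|x-y|^\beta,\label{Ht}\\
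w|v|^{1+\beta}\fa^{1+\beta}|\nabla_vf(x,v)-\nabla_vf(y,v)|&\lesssim_\beta\|T_W-T_0\|_{C^2}|x-y|^\beta.\label{Hv}
\end{align}
\end{mtheorem}

\begin{remark}
As in \cite{CK}, existence, uniqueness and the bound on $f$ are quoted from \cite{EGKM}, from which we also take the continuity of $F$. Every statement about derivatives is proved here. The required smallness does not depend on $\beta$.
\end{remark}

\begin{remark}
The arXiv version of \cite{CK} states \eqref{Hv} with $|v|$ in place of $|v|^{1+\beta}$, and omits its proof. Our estimate implies that one if $\beta=0$, or if $|v|$ is bounded below. For $\beta>0$ and $v\to0$ that statement is \emph{false}: by Proposition \ref{P:sharp}, the power $1+\beta$ cannot be lowered. All the other assertions of the theorem in \cite{CK} are contained in ours.
\end{remark}

\subsection{Major difficulties}
The derivatives of the backward exit time blow up at $\gamma_0$, and collisions spread this singularity over all velocities. Without a time variable there is no Gronwall inequality, so the linearized collision term and the wall flux return each unknown seminorm with a constant that is not small. Moreover, the seminorms are not known beforehand to be finite.

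\subsection{Mixing by approximation}
We estimate finite differences, and divide by $r^\beta+\eta$ instead of $r^\beta$, where $r$ is the increment. All seminorms are then finite, and $\eta$ goes to zero at the end.

Away from the wall, two successive collisions act on a difference $\Delta D$ through an integral of the form
\[
\iiint\Xi(s,u,u')\,\Delta D(x-su,u')\dd u'\dd u\dd s,\qquad \Xi\in L^1 .
\]
Replace $\Xi$ by a test function close to it in $L^1$. The error is a small multiple of the unknown seminorm. The main term is $O(r)$, because the difference can be moved onto the test function. Two successive reflections are treated in the same way. This gives Proposition \ref{P:mix}, the only place where mixing enters the regularity proof.

That mixing is the source of regularity is the principle of \cite{CHK,CK}. In \cite{CK} it is implemented by expanding derivatives along stochastic cycles and integrating by parts, separately for each norm. We need no stochastic cycles, boundary charts, derivatives of the collision kernel or approximating solutions. The price is that our constants are not explicit.

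\subsection{Higher regularity}
Proposition \ref{P:mix}, applied to the solution, gives a Lipschitz bound. Rademacher's theorem then leads to a formula for the gradient. The same proposition, applied to the gradient, gives the H\"older bound. The tangential and velocity estimates need no separate absorption argument, since the only term worse than they allow is an explicit multiple of the gradient of the exit time.

Several ingredients are borrowed. The substitution $u\mapsto x-su$ goes back to Vidav \cite{V} and Guo \cite{G}, and the substitution of the exit point for the velocity appears in \cite{CHK,CK}. Averaging negative powers of $\ta$ comes from \cite{GKTT}. Lemmas \ref{L:chord} and \ref{L:pair} are variants of estimates in \cite{CHK,CHK2,CK}; in particular, the tangential cancellation is from \cite{CK}. Proposition \ref{P:mix} is modeled on Ehrling's inequality, and is related to the compactness of iterated collision operators used in \cite{CHK2}.

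Section 2 contains three elementary lemmas, and Section 3 the absorption estimate. Sections 4 and 5 prove the Main Theorem. Section 6 contains the counterexample.

\section{Preliminary}

\subsection{Basic notions}
Rescaling $v$ and $F$ reduces the problem to $\mathfrak m=T_0=1$. The constant in front of $Q$ plays no role, and we set it equal to $1$.

\begin{etheorem}[\cite{EGKM}]
Let $0<\varrho<\frac14$. If $\|T_W-1\|_\infty$ is small, then \eqref{BE}--\eqref{BC} has a mild solution $F=\mu+\sqrt\mu f\ge0$ with $\iint f\sqrt\mu=0$ and $|f|\lesssim\|T_W-1\|_\infty e^{-\varrho|v|^2}$. It is unique among small solutions of the same mass. If $T_W$ is continuous and $\Om$ is convex, $F$ is continuous off $\gamma_0$.
\end{etheorem}

By dominated convergence, the gain term and the collision frequency of $F$ are continuous on $\bar\Om\times\R^3$. Hence \eqref{BE} holds along every chord of $\Om$.

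Fix $\frac14+\tilde\theta<\theta_2<\theta_1<\theta_0=\frac14+\varrho$ and put $\mu_j=e^{-\theta_j|v|^2}$. Passing from $\mu_j$ to $\mu_{j+1}$ absorbs powers of $\vv$ and shifts of $v$ by at most $1$; we use this freely. Set
\[
g=F-\mu,\qquad \delta=C\|T_W-1\|_\infty,\qquad B_1=\|T_W-1\|_{C^1}\gtrsim\delta,
\]
where $C$ is chosen so that $|g|\le\delta\mu_0$. For small $\delta$, the function $M_W$ and its derivatives in velocity and temperature are $O(\mu_0)$. On $\gamma_-$ we have $g=\gb$, where
\begin{equation}\label{gb}
\gb=M_W\sigma+(2\pi)^{-1/2}M_W-\mu,\qquad \sigma(x)=\int g(x,u)(n(x)\cdot u)_+\dd u .
\end{equation}

For $X=(x,v)\notin\gamma_0$ with $v\neq0$, let $\tb=\sup\{s\ge0:x-sv\in\bar\Om\}$ and $p=\xb(x,v)=x-\tb v$. We use three weights:
\[
d=-\xi(x),\qquad a=\ta/|v|,\qquad \lambda=\min\{1,\ta+d\}.
\]
Note that $\lambda$ is continuous and vanishes exactly on $\gamma_0$, and that $\alpha+d\lesssim\lambda$.

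\begin{definition}
A \emph{pair} consists of two such points $X$ and $X'=(x',v')=X+Z$, where $Z=(z,\zeta)$ and $|\zeta|\le1$. We denote it by $(x,v;Z)$ and put
\[
r=|Z|,\qquad D^Z=D(\cdot+Z),\qquad \Delta D=D^Z-D,\qquad t_*=\min\{\tb,\tb'\}.
\]
Primes on other quantities mean evaluation at $X'$. For a pair, $d$, $a$ and $\lambda$ denote the smaller of their two values. For $\tau$ defined on $\p\Om$, we write $\Db\tau=\tau(p')-\tau(p)$.
\end{definition}

Moving both points backward for a time $s\le t_*$ gives the pair $(x-sv,v;Z_s)$, where $Z_s=(z-s\zeta,\zeta)$ and $|Z_s|\le(1+s)r$.

\subsection{Properties of the exit time}

\begin{lemma}\label{L:chord}
We have
\begin{equation}\label{geo}
|n(p)\cdot v|\sim\ta,\qquad |v|\tb+\sqrt d\lesssim a\lesssim1,\qquad \lambda\lesssim(1+\tb)\ta,\qquad\lambda\lesssim\vv a .
\end{equation}
For $0<\gamma<1$,
\begin{equation}\label{line}
\int_0^{\tb}e^{-cs}d(x-sv)^{-\gamma}\dd s\lesssim_\gamma\min\Big\{\frac{a^{1-2\gamma}}{|v|},\ d^{-\gamma}\Big\}\lesssim\frac1\lambda .
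\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the length of the chord through $x$ parallel to $v$, and let $\phi(s)=\xi(p+sv/|v|)$ on $[0,\ell]$. Since $\phi(0)=\phi(\ell)=0$ and $\phi''\sim1$,
\[
-\phi(s)\sim s(\ell-s),\qquad -\phi'(0)\sim\phi'(\ell)\sim\ell,\qquad|\phi'|\lesssim\ell .
\]
At $s=|v|\tb$ we have $a^2=\phi'^2-2\phi\phi''$. The first term is comparable to $\ell^2$ near the endpoints, and the second is elsewhere. So $a\sim\ell$ and $d\lesssim\min\{a^2,\tb\ta\}$, and \eqref{geo} follows.

The first bound in \eqref{line} follows from $\int_0^\ell(s(\ell-s))^{-\gamma}\dd s=C_\gamma\ell^{1-2\gamma}$. The second follows from $d(x-sv)\ge(1-s/\tb)d(x)$, which holds because $d$ is concave. Their minimum is $O(\min\{1/\ta,1/d\})$.
\end{proof}

Write $\nabla=(\nabla_x,\nabla_v)$ and $\Pi=\operatorname{diag}(G(x),I)$. The implicit function theorem gives $\nabla\tb=(n(p),-\tb n(p))/(n(p)\cdot v)$. Since $G(p)n(p)=0$, we have $|G(x)n(p)|\lesssim|v|\tb$. So \eqref{geo} yields
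\begin{equation}\label{dtb}
|\nabla\tb|\lesssim\frac{(1+\tb)^2}\lambda,\qquad|G\nabla_x\tb|\lesssim\frac1{|v|},\qquad|\nabla_v\tb|\lesssim\frac1{|v|^2}.
\end{equation}
For a pair, let $h=r(1+t_*)/|n(p)\cdot v|$, with the denominator taken at the point that exits first. Call the pair \emph{near} if $h\le\frac12$, and \emph{far} otherwise. By \eqref{geo},
\begin{equation}\label{h}
h\lesssim(1+t_*)^2r/\lambda .
\end{equation}

\begin{lemma}\label{L:pair}
If $\zeta=0$, then $|p'-p|\lesssim r/a$. For any near pair,
\begin{gather*}
|\Delta\tb|\lesssim h,\qquad r+|p'-p|\lesssim|v|h\lesssim(1+t_*)r/a,\\
a|\Delta\nabla\tb|+|\Delta(\Pi\nabla\tb)|\lesssim\vv(1+t_*)^2h/\lambda .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\tb\le\tb'$. Put $N=n(p)\cdot v<0$. In both cases $|\zeta|\le|N|/2$, so $|v'|\sim|v|$ and $n(p)\cdot v'\le N/2$. We have
\[
p'-p=z-\tb\zeta-v'\Delta\tb,\qquad n(p)\cdot(p'-p)\le0,
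\]
the latter by convexity. Hence $\Delta\tb\le2|z-\tb\zeta|/|N|$. This gives the bounds on $\Delta\tb$ and $p'-p$.

For a near pair it follows that $|\Delta N/N|\lesssim h(1+|v|/a)$ and $1/|N'|\lesssim(1+t_*)/\lambda$. Now use
\[
\Delta(y/N)=(\Delta y-y\,\Delta N/N)/N'
\]
with $y=N\nabla\tb$ and with $y=N\Pi\nabla\tb$. In both cases $|\Delta y|\lesssim\vv(1+t_*)h$. In the first, $|y|\lesssim1+t_*$. In the second, $|y|\lesssim\vv\tb$, and $|v|\tb\lesssim a(X)$ cancels the factor $1/a$.
\end{proof}

\subsection{Properties of the collision operator}
Let $L_AD=Q(A,D)+Q(D,A)$. In the gain term of $Q(A,D)$, write $u-v=y+y'$ with $y=\rho e$ and $y'\perp e$. This gives Carleman's form $2\iint\delta_0(y\cdot y')A(v+y')D(v+y)\dd y\dd y'$, which is symmetric in $A$ and $D$. Thus $L_A=K_A-\nu_A$, where $\nu_A(v)=2\pi\int|v-u|A(u)\dd u$ and $K_A$ has the kernel
\[
k_A(v,u)=\frac4{|v-u|}\int_{y'\perp(u-v)}A(v+y')\dd y'-2\pi|v-u|A(v).
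\]
Here $\nu:=\nu_\mu\sim\vv$, and $k_\mu$ is continuous off the diagonal. On functions of a pair, these operators act in $v$ with $(x,Z)$ fixed.

We have $Q(F,F)=L_\mu g+\frac12L_gg$, and $Q$ commutes with translations in $v$. Therefore
\begin{equation}\label{DQ}
\Delta[Q(F,F)]=L_A\Delta g+L_{\Delta\mu}\,g^Z,\qquad A=\mu+\tfrac12(g+g^Z).
\end{equation}
By conservation of energy, $|A|,|D|\le e^{-\theta|v|^2}$ implies $|Q(A,D)|\lesssim_\theta\vv e^{-\theta|v|^2}$. In particular $Q(F,F)=O(\delta\vv\mu_0)$ and $L_{\Delta\mu}g^Z=O(\delta r\mu_1)$.

\begin{lemma}\label{L:k}
Let $\mathbf k(v)=e^{-c|v|^2}/|v|$ with $c$ small. If $j\in\{1,2\}$, $|\zeta|\le1$ and $|A(v)|\le\mu_{j-1}(v)+\mu_{j-1}(v+\zeta)$, then
\begin{equation}\label{kernel}
|k_A(v,u)|\,\mu_j(u)\lesssim\mu_j(v)\,\mathbf k(v-u).
\end{equation}
For $0<\kappa<1$, with $\lambda$ evaluated at the pair $(x,u;Z)$,
\begin{equation}\label{avg}
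\int\frac{\mathbf k(v-u)}{\lambda^\kappa}\dd u\lesssim_\kappa1,\qquad
\int\frac{\mathbf k(v-u)}{\lambda}\dd u\le\int\frac{\mathbf k(v-u)}{\lambda^{1+\kappa}}\dd u\lesssim_\kappa d^{-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Grad's computation. We have $|A|\lesssim e^{-\theta|v|^2}$ for some $\theta>\theta_j$. With $e=(u-v)/|u-v|$, the plane integral in $k_A$ is $O(e^{-\theta(v\cdot e)^2})$. Since $|v|^2-|u|^2=(v\cdot e)^2-(u\cdot e)^2$, its product with $\mu_j(u)/\mu_j(v)$ is at most
\[
Ce^{-(\theta-\theta_j)(v\cdot e)^2-\theta_j(u\cdot e)^2}\le Ce^{-c|u-v|^2}.
\]
The other term of $k_A$ is immediate.

The bounds \eqref{avg} are uniform in $v$, so it suffices to prove them with $\ta(x,u)$ in place of $\lambda$ in the first and last integrals. Choose coordinates $u=(\bar u,u_3)$ with the third axis along $\nabla\xi(x)$ if $x$ is near $\p\Om$, and arbitrary otherwise. Then
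\[
\ta\gtrsim|u_3|+\sqrt d\,|\bar u|,\qquad \mathbf k(v-u)\le\mathbf k(\bar v-\bar u)e^{-c(v_3-u_3)^2}.
\]
The first bound follows by using $\ta\gtrsim|u_3|$. For the last, $\int\ta^{-1-\kappa}\dd u_3\lesssim(\sqrt d\,|\bar u|)^{-\kappa}$, and $\int_{\R^2}\mathbf k(\bar v-\bar u)|\bar u|^{-\kappa}\dd\bar u\lesssim1$ because $1+\kappa<2$.
\end{proof}

\section{Mixing via collision, transport and diffuse reflection}

Fix $j\in\{1,2\}$, $0<\beta\le1$ and $\eta>0$. Write $\omega=\omega(r)=r^\beta+\eta$, so that $r\lesssim\omega(r)$ and $\omega(tr)\le t^\beta\omega(r)$ for $t\ge1$. Let $A$ be a function of pairs with $|A-\mu|\le\delta(\mu_0(v)+\mu_0(v'))$, and let $J_s$ be matrices with $|J_s|\le1+s$. Define
\[
SH=\int_0^{t_*}e^{-\Lambda(s)}J_sH(x-sv,v;Z_s)\dd s,\qquad\Lambda(s)=\int_0^s\nu_A(x-tv,v;Z_t)\dd t .
\]
For small $\delta$ we have $\Lambda(s)\ge c\vv s$ and $|e^{-\Lambda(s)}-e^{-\nu s}|\lesssim\delta e^{-cs}$. Applying \eqref{line} to both trajectories gives, for $0<\gamma<1$,
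\begin{equation}\label{S}
|H|\le\omega\mu_jd^{-\gamma}\quad\Longrightarrow\quad|SH|\le C_\gamma\,\omega\mu_j/\lambda .
\end{equation}
For $x,x'\in\p\Om$ we consider the pairs $((x,u),(x',u))$ and the weight
\[
\fn(u)=\min\{(n(x)\cdot u)_+,(n(x')\cdot u)_+\}.
\]
It satisfies
\begin{equation}\label{n}
\fn\lesssim|u|a,\qquad\fn\lesssim\langle u\rangle\lambda,\qquad|\fn-(n(x)\cdot u)_+|+|\fn-(n(x')\cdot u)_+|\lesssim r|u| .
\end{equation}

\begin{proposition}\label{P:mix}
Let $\Phi(x,x',u)$ be matrix-valued and continuous on $\{\fn>0\}$, with $|\Phi|\le C_0\fn\mu_j$. Let $D$ and $\tau$ be vector-valued functions on $\bar\Om\times\R^3$ and on $\p\Om$. Put
\[
m=\sup_{q,q'\in\p\Om}\frac{|\tau(q')-\tau(q)|}{\omega(|q'-q|)},\qquad R=SK_A\Delta D .
\]
Suppose that, for some $B$ and some $0<\gamma<1$, all pairs satisfy
\begin{gather}
|\tau|\le B,\qquad |D|+|D^Z|\le B\mu_j/\lambda,\tag{H1}\\
|\Delta D-R|\le\frac{\omega\mu_j}\lambda\Big(\frac{C_0m}a+\frac B{(\lambda a)^\gamma}\Big),\tag{H2}
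\end{gather}
and that for all $x,x'\in\p\Om$,
\begin{equation}
|\tau(x')-\tau(x)|\le\Big|\int\Phi\,\Db\tau\dd u\Big|+\Big|\int\fn R\dd u\Big|+(C_0\delta m+B)\omega .\tag{H3}
\end{equation}
If $\delta\le\delta_0$, then $m\le C_\gamma B$ and $|R|\le C_\gamma B\omega\mu_j/\lambda$. Here $\delta_0$ depends only on $\Om$, the $\theta_i$, $C_0$ and $\Phi$, and $C_\gamma$ depends only on these and $\gamma$.
\end{proposition}

\begin{proof}
Let
\[
Y=m+\sup\frac{d^{3/4}|K_AR|}{\omega\mu_j}.
\]
This is finite by (H1), Lemma \ref{L:k} and \eqref{S}, because $\omega\ge\eta$. By (H2), Lemma \ref{L:k} and $a\gtrsim\sqrt d$,
\begin{equation}\label{KD}
|K_A\Delta D|\le\omega\mu_j\big(CYd^{-3/4}+C_\gamma Bd^{-\gamma}\big).
\end{equation}
Put $Y_1=Y+C_\gamma B$. Then \eqref{S} and (H2) give
\begin{equation}\label{RD}
|R|\le CY_1\omega\mu_j/\lambda,\qquad|\Delta D|\le CY_1\omega\mu_jd^{-3}.
\end{equation}
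Constants written $C$ do not depend on $\gamma$, $\beta$ or $\eta$. Fix $\epsilon>0$.

\emph{Step 1: the interior term.} Consider the two families of weights
\[
(\psi,W)=\big(k_\mu(v,\cdot)/\mu_j(v),\ d^{-3/4}\big)\qquad\text{and}\qquad(\psi,W)=(\fn,1).
\]
By Lemma \ref{L:k} and \eqref{n}, both satisfy $\int|\psi|\mu_j\dd u\le C$ and $\int|\psi|\mu_j\lambda^{-1}\dd u\le CW$. We claim that, if $\delta$ is small in terms of $\epsilon$,
\begin{equation}\label{claim}
\Big|\int\psi(u)R(x,u;Z)\dd u\Big|\le(C\epsilon Y+C_{\epsilon,\gamma}B)\,\omega W .
\end{equation}

Let $\varphi$ be a Lipschitz function of $d$ with values in $[0,1]$, equal to $0$ for $d\le\epsilon^8$ and to $1$ for $d\ge2\epsilon^8$. Where $\varphi\ne1$ we have $d^{-3/4}\le C\epsilon d^{-7/8}$. By \eqref{KD} and \eqref{S}, the contribution of $S[(1-\varphi)K_A\Delta D]$ obeys \eqref{claim}.

In the remaining part, $|\varphi\Delta D|\le C_\epsilon Y_1\omega\mu_j$ by \eqref{RD}. Replacing $e^{-\Lambda}k_A$ by $e^{-\nu s}k_\mu$ therefore costs $C_\epsilon\delta Y_1\omega$, which is acceptable for small $\delta$. Extend $\varphi\Delta D$ by zero when either point leaves $\Om$. By convexity, what remains is $\int_0^\infty\!\iint\Xi\,U\dd u\dd u'\dd s$, where
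\[
\Xi=(1+s)^2\psi(u)e^{-\nu(u)s}k_\mu(u,u')\mu_j(u'),\qquad
U=\frac{J_s(\varphi\Delta D)(x-su,u';Z_s)}{(1+s)^2\mu_j(u')},
\]
and $|U|\le C_\epsilon Y_1\omega$.

The functions $\Xi$ form a relatively compact subset of $L^1((0,\infty)\times\R^6)$. Indeed, by \eqref{kernel} and dominated convergence they depend continuously on the parameter, which is $v\in\R^3$ or $(x,x')\in\p\Om\times\p\Om$. In the first case, moreover,
\[
\|\Xi\|_{L^1}\lesssim\int\mathbf k(v-u)\langle u\rangle^{-1}\dd u\to0\qquad\text{as }|v|\to\infty .
\]
So there is a finite set of functions $\phi\in C_c^\infty((0,\infty)\times\R^6)$, depending on $\epsilon$, such that each $\Xi$ is within $\epsilon/C_\epsilon$ of one of them. Replacing $\Xi$ by $\phi$ costs $\epsilon Y_1\omega$.

Finally, fix $s$ and substitute $y=x-su$. Up to the factor $(1+s)^{-2}J_s$, the integral of $\phi U$ over $(u,u')$ becomes
\[
\iint(D^{Z_s}-D)\,\Theta\dd y\dd u'=\iint D\,\big[\Theta(\cdot-Z_s)-\Theta\big]\dd y\dd u',\qquad
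\Theta=\frac{\varphi\,\phi(s,\frac{x-y}s,u')}{s^3\mu_j(u')} .
\]
The function $\Theta$ is Lipschitz with constant $C_\epsilon$. Both $\Theta$ and $\Theta(\cdot-Z_s)$ are supported where $d(y)\ge\epsilon^8$ and $|u'|\le C_\epsilon$. By (H1) the integral is at most $C_\epsilon Br$. As $s$ ranges over a compact subset of $(0,\infty)$, this proves \eqref{claim}.

\emph{Step 2: the wall term.} Lemma \ref{L:pair} gives $|\Db\tau|\le Cm\omega/a$, and \eqref{n} gives $|\Phi|/a\le C|u|\mu_j$. Cut $\Phi$ off where $\fn$ is small or $|u|$ is large, and mollify it in $u$. Uniformly in $(x,x')$, this produces $\phi(u)$ with
\[
\int|\Phi-\phi|\,a^{-1}\dd u\le\epsilon,\qquad\|\phi\|_{C^1}\le C_\epsilon,\qquad\operatorname{supp}\phi\subset\{\fn\ge1/C_\epsilon,\ |u|\le C_\epsilon\}.
\]
For $y=x$ and for $y=x'$, the substitution $u=(y-q)/t$ gives
\begin{equation}\label{cov}
\int\phi(u)\,\tau(\xb(y,u))\dd u=\int_{\p\Om}\int_0^\infty\phi\Big(\frac{y-q}t\Big)\tau(q)\,\frac{|n(q)\cdot(y-q)|}{t^4}\dd t\dd S_q .
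\end{equation}
On the support, $t=\tb(y,u)\sim n(y)\cdot u/|u|^2$ lies in a fixed compact subset of $(0,\infty)$. So the two integrals differ by at most $C_\epsilon Br$, and
\[
\Big|\int\Phi\,\Db\tau\dd u\Big|\le(C\epsilon m+C_\epsilon B)\,\omega .
\]

\emph{Step 3: absorption.} By \eqref{RD} and Lemma \ref{L:k}, $|K_{A-\mu}R|\le C\delta Y_1\omega\mu_jd^{-3/4}$. Combining this with Steps 1 and 2 and (H3), we obtain
\[
Y\le C(\epsilon+\delta)Y+C_{\epsilon,\gamma}B .
\]
Choose $\epsilon$ and then $\delta_0$ so that $C(\epsilon+\delta_0)\le\frac12$. Then $Y\le C_\gamma B$, and \eqref{RD} completes the proof.
\end{proof}

\section{Weighted $C^1$ estimates}

\begin{proposition}\label{P:C1}
For small $\delta$, every pair satisfies
\begin{equation}\label{Lip}
|\Delta g|\lesssim B_1r\mu_1/\lambda .
\end{equation}
The flux $\sigma$ is differentiable, with $|\nabla_\parallel\sigma|\lesssim B_1$ and
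\begin{equation}\label{dsigma}
\nabla_\parallel\sigma=\int(n\cdot u)_+G\nabla_xg\dd u+\int_{n\cdot u>0}g\,\nabla_\parallel(n\cdot u)\dd u .
\end{equation}
At each $X\notin\gamma_0$ with $v\ne0$, the function $g$ is differentiable and $\nabla g=\cB+\cV$, where
\begin{equation}\label{formula}
\cB=e^{-\Lambda(\tb)}\big[J_{\tb}\nabla\gb(p,v)+\Psi(p,v)\nabla\tb\big],\qquad
\cV=\int_0^{\tb}e^{-\Lambda(s)}J_sH(x-sv,v)\dd s .
\end{equation}
Here $\Lambda(s)=\int_0^s\nu_F(x-tv,v)\dd t$, $J_s(y_1,y_2)=(y_1,y_2-sy_1)$, and
\[
\nabla\gb=(\nabla_\parallel\gb,\nabla_v\gb),\qquad\Psi=Q(F,F)-v\cdot\nabla_\parallel\gb,\qquad H=K_F\nabla g+L_{\nabla\mu}g .
\]
\end{proposition}

\begin{proof}[\textbf{Proof of \eqref{C1}}]
By the proposition and Lemma \ref{L:k}, for every $\kappa>0$,
\begin{equation}\label{sizes}
|\nabla g|\lesssim B_1\mu_1/\lambda,\qquad|H|\lesssim_\kappa B_1\mu_1d^{-\kappa},\qquad|\nabla\gb|+|\Psi|\lesssim B_1\mu_1 .
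\end{equation}
Taking $\gamma=\frac12$ in \eqref{line} gives $|\cV|\lesssim B_1\mu_1/|v|$. Estimating $\cB$ by \eqref{dtb}, we find
\begin{equation}\label{tang}
|v||G\nabla_xg|+|v|^2|\nabla_vg|\lesssim B_1\mu_2 .
\end{equation}
Since $\alpha\lesssim\lambda$, $f=g/\sqrt\mu$ and $\theta_2>\frac14+\tilde\theta$, this proves \eqref{C1}. Continuity of the gradient is shown in Section 5.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:C1}}]
\emph{Step 1: the Lipschitz bound.} We apply Proposition \ref{P:mix} with $j=\beta=1$, $D=g$, $\tau=\sigma$, $J_s=1$, and $A$ as in \eqref{DQ}. Integrating \eqref{DQ} along the two trajectories gives
\begin{equation}\label{Duh}
\Delta g=e^{-\Lambda(t_*)}U+S\big(K_A\Delta g+L_{\Delta\mu}g^Z\big),\qquad U=g(x'-t_*v',v')-g(x-t_*v,v).
\end{equation}
For a near pair, follow the longer trajectory to the wall. This takes time $O(h)$ and changes $g$ by $O(\delta h\mu_1)$. So \eqref{gb} and Lemma \ref{L:pair} give
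\[
U=M_W(p,v)\Db\sigma+O(B_1h\mu_1).
\]
For a far pair the same holds trivially, as $U$ and $M_W\Db\sigma$ are both $O(\delta\mu_1)$. By \eqref{h},
\begin{equation}\label{b1}
\Delta g-R=e^{-\Lambda(t_*)}M_W(p,v)\Db\sigma+O(B_1r\mu_1/\lambda).
\end{equation}
The first term on the right is $O(m\omega\mu_1/\lambda)$ for a near pair, and is of the size of the remainder for a far pair. Thus (H1) and (H2) hold with $\gamma=\frac12$ and $B=CB_1$.

By \eqref{n}, $\sigma(x')-\sigma(x)=\int\fn\,\Delta g\dd u+O(\delta r)$. Insert \eqref{b1}, and replace $e^{-\Lambda(t_*)}M_W$ by $e^{-\nu t_*}\sqrt{2\pi}\mu$. The replacement costs $O(\delta m\omega)$, because $\fn|\Db\sigma|\lesssim|u|m\omega$. This is (H3) with $\Phi=\fn e^{-\nu t_*}\sqrt{2\pi}\mu$.

Hence $m\lesssim B_1$ and $|\Delta g|\lesssim B_1\omega\mu_1/\lambda$, uniformly in $\eta$. Letting $\eta\to0$ proves \eqref{Lip} and shows that $\sigma$ is Lipschitz with constant $O(B_1)$.

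\emph{Step 2: differentiability.} Call $y\in\Om$ \emph{regular} if $g$ is differentiable at $(y,u)$ for almost every $u$. By the theorems of Rademacher and Fubini, almost every $y$ is regular. At a regular $y$, \eqref{Lip} and dominated convergence give, for \emph{every} $v$,
\[
\big(K_A\Delta g+L_{\Delta\mu}g^Z\big)(y,v;Z)=Z\cdot H(y,v)+o(r).
\]
Suppose that $X$ satisfies
\begin{equation}\label{star}
x-sv\text{ is regular for a.e. }s\in(0,\tb),\quad\text{and}\quad\sigma\text{ is differentiable at }p.
\end{equation}
Divide \eqref{Duh} by $r$ and let $Z\to0$. By \eqref{Lip} and Lemma \ref{L:k}, the integrand is $O(d^{-1/4})$. So it is bounded in $L^2(\mathrm ds)$ by \eqref{line}, and we may pass to the limit under the integral. Moreover,
\[
U=\gb(p',v')-\gb(p,v)+Q(F,F)(p,v)\Delta\tb+o(r),\qquad p'-p=z-\tb\zeta-v\Delta\tb+o(r).
\]
Since $Z_s\cdot H=Z\cdot J_sH$, we conclude that $g$ is differentiable at $X$ and that \eqref{formula} holds there.

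Now fix \emph{any} $x\in\bar\Om$. Then \eqref{star} holds for almost every $v$ with $\tb>0$. For the first condition, use polar coordinates about $x$. For the second, $\sigma$ is differentiable almost everywhere, and the preimage of a null set under $v\mapsto\xb(x,v)$ is null by the substitution in \eqref{cov}. Consequently every point of $\Om$ is regular.

If $x\in\p\Om$, it follows that $x'\mapsto g(x',u)(n(x')\cdot u)_+$ is differentiable at $x$ for almost every $u$. By \eqref{Lip} and \eqref{n}, this map is Lipschitz on $\p\Om$ with constant $O(B_1\langle u\rangle\mu_1)$. Dominated convergence shows that $\sigma$ is differentiable at $x$, with \eqref{dsigma}. Therefore \eqref{star} holds at every $X$.
\end{proof}

\section{$C^{1,\beta}$ regularity}

Let $0<\beta<1$ and $\omega(r)=r^\beta+\eta$. Constants may now depend on $\beta$ unless we say otherwise, but not on $\eta$. Put
\[
B_2=B_1+B_1^2+\sup_{q,q'\in\p\Om}\frac{|\nabla_\parallel T_W(q')-\nabla_\parallel T_W(q)|}{\omega(|q'-q|)},\qquad
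\cE=\frac{B_2\,\omega\mu_2}{\lambda^{1+\beta}} .
\]

\begin{proposition}\label{P:C2}
If $\delta$ is small, independently of $\beta$ and $\eta$, then every pair satisfies
\[
|\Delta\nabla g|\lesssim a^{-\beta}\cE,\qquad|\Delta(\Pi\nabla g)|\lesssim\cE .
\]
\end{proposition}

\begin{proof}[\textbf{Completion of the proof of the Main Theorem}]
On compact sets disjoint from $\gamma_0$, both $\lambda$ and $a\gtrsim\lambda/\vv$ are bounded below. There $|\Delta\nabla g|\lesssim B_2(r^\beta+\eta)$.

If $T_W\in C^1$, then $\eta B_2\to0$ as $\eta\to0$, by uniform continuity of $\nabla_\parallel T_W$. So $\nabla g$ is uniformly continuous on the part of such a set where $v\neq0$. As $g$ is continuous, it is $C^1$ off $\gamma_0$, including at the interior points with $v=0$.

If $T_W\in C^2$, interpolation gives $B_1^2\lesssim\|T_W-1\|_\infty\|T_W-1\|_{C^2}$. Thus $B_2\lesssim\|T_W-1\|_{C^2}$, and we let $\eta\to0$. This proves local $C^{1,\beta}$ regularity in $(x,v)$.

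Now take $\zeta=0$. Since $\fa\lesssim a$ and $|v|\fa\lesssim\lambda$,
\[
|v|^2\fa^{2+\beta}\lesssim\vv\lambda^{1+\beta}a^\beta,\qquad|v|^2\fa^{1+\beta}\lesssim\vv\lambda^{1+\beta},\qquad|v|^{1+\beta}\fa^{1+\beta}\lesssim\lambda^{1+\beta}.
\]
This gives \eqref{Hx}--\eqref{Hv}. The extra term in $\nabla_vf=\mu^{-1/2}(\nabla_vg+vg/2)$ is covered by \eqref{Lip}. For $\beta=0$, use \eqref{sizes} instead of the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:C2}}]
We apply Proposition \ref{P:mix} with $j=2$, $D=\nabla g$, $\tau=\nabla_\parallel\sigma$, $A=F$, and $J_s$ as in \eqref{formula}. Hypothesis (H1) follows from Proposition \ref{P:C1}.

Interpolating \eqref{Lip} with $|\Delta g|\lesssim\delta\mu_1$ gives
\begin{equation}\label{Hol}
|\Delta g|\lesssim B_1(r/\lambda)^\beta\mu_1,\qquad|\Delta F|\lesssim(1+B_1)(r/\lambda)^\beta\mu_1 .
\end{equation}
By the first bound in \eqref{avg}, $|\Delta\nu_F|\lesssim(1+B_1)\vv r^\beta$. Hence
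\begin{equation}\label{exp}
|e^{-\Lambda'(s)}-e^{-\Lambda(s)}|\lesssim(1+B_1)\vv r^\beta e^{-cs},\qquad s\le t_* .
\end{equation}
If both points lie in $\gamma_-$, then $\Delta g=\Delta\gb=O(B_1r\mu_1)$. In that case \eqref{DQ}, \eqref{Hol} and Lemma \ref{L:k} give
\begin{equation}\label{Qb}
|\Delta[Q(F,F)]|\lesssim B_1r^\beta\vv\mu_1 .
\end{equation}

\emph{Step 1: the integral term.} We show that
\begin{equation}\label{DV}
\Delta\cV=R+O(\cE).
\end{equation}
Let $\kappa=(1-\beta)/2$. By \eqref{Hol}, $\lambda\gtrsim d$, \eqref{sizes} and Lemma \ref{L:k},
\[
\Delta H-K_F\Delta\nabla g=K_{\Delta F}(\nabla g)^Z+L_{\nabla\mu}\Delta g+L_{\Delta\nabla\mu}g^Z=O\big(B_2r^\beta\mu_2d^{-\beta-\kappa}\big).
\]
As $\beta+\kappa<1$, \eqref{S} yields $S\Delta H=R+O(\cE)$. Changing $e^{-\Lambda'}$ to $e^{-\Lambda}$ on $[0,t_*]$ costs $O(\cE)$, by \eqref{exp}, \eqref{sizes} and \eqref{line}.

It remains to bound the last piece of the longer trajectory, say that of $X'$. This piece is at most
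\[
CB_1\mu_2e^{-ct_*}\int_{t_*}^{\tb'}e^{-cs}d(x'-sv')^{-\kappa}\dd s .
\]
The integral is $O(h^\beta/\lambda)$. For a far pair this is \eqref{line}. For a near pair, use $\tb'-t_*\lesssim h$, H\"older's inequality, and \eqref{line} with $\gamma=\kappa/(1-\beta)=\frac12$. Now \eqref{h} proves \eqref{DV}.

\emph{Step 2: the boundary term.} By \eqref{gb}, $\cB$ is an affine function of $\tau(p)$. Its linear part is
\[
\cP y=e^{-\Lambda(\tb)}M_W(p,v)\big[J_{\tb}(y,0)-(v\cdot y)\nabla\tb\big].
\]
We claim that
\begin{equation}\label{DB}
\Delta\cB=\cP\Db\tau+O(a^{-\beta}\cE),\qquad\Delta(\Pi\cB)=\Pi\cP\Db\tau+O(\cE).
\end{equation}
For a far pair, each of $\cB$, $\cB'$ and $\cP\Db\tau$ is $O(B_1\mu_2e^{-ct_*}/\lambda)$, by \eqref{dtb} and \eqref{sizes}. Multiplying by $(2h)^\beta\ge1$ and using \eqref{h}, we see that each is $O(\cE)$.

For a near pair, $\Delta\cB-\cP\Db\tau$ is the increment of $\cB$ with $\tau$ frozen at the value $\tau(p')$. We vary the factors in \eqref{formula} one at a time. Powers of $\vv$ and $1+t_*$ will be absorbed by the Gaussians and by $e^{-ct_*}$. Up to such powers, the factors have the following sizes and increments.
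\[
\begin{array}{l|l|l}
\text{factor}&\text{size}&\text{increment}\\ \hline
e^{-\Lambda(\tb)}&e^{-ct_*}&(1+B_1)e^{-ct_*}h^\beta\\
J_{\tb},\ \Pi&1&h\\
\nabla\gb,\ \Psi&B_1\mu_1&B_2\,\omega(h)\mu_1\\
\nabla\tb&1/\lambda&(h/a)^\beta/\lambda\\
\Pi\nabla\tb&1/\lambda&h/\lambda
\end{array}
\]
The first row follows from \eqref{exp} and Lemma \ref{L:pair}, and the second from Lemma \ref{L:pair}. The third follows from \eqref{gb}, the Lipschitz bound on $\sigma$, and \eqref{Qb} applied to the points $(p,v)$ and $(p',v')$, whose distance is $O(|v|h)$. The last two follow from \eqref{dtb} and Lemma \ref{L:pair}, using $\min\{1,h/a\}\le(h/a)^\beta$. By \eqref{h}, $\omega(h)\lesssim(1+t_*)^2\lambda^{-\beta}\omega(r)$. This proves \eqref{DB}.

For a near pair, \eqref{dtb} and $|p'-p|\lesssim(1+t_*)r/a$ also give
\begin{equation}\label{top}
|\cP\Db\tau|\le Cm\,\omega\mu_1\lambda^{-1}a^{-\beta},
\end{equation}
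with $C$ independent of $\beta$. Together, \eqref{DV}, \eqref{DB} and \eqref{top} prove (H2) with $\gamma=\beta$ and $B=C_\beta B_2$. Since $\Delta\Pi=O(r)$ and $\cV=O(B_1\mu_1/\lambda)$, we also have
\begin{equation}\label{DPi}
\Delta(\Pi\nabla g)=\Pi(\cP\Db\tau+R)+O(\cE).
\end{equation}

\emph{Step 3: the flux.} Compare \eqref{dsigma} at $x,x'\in\p\Om$. The second integral changes by $O(B_1r^\beta)$. This follows from \eqref{Hol} and \eqref{avg}, because $n\in C^2(\p\Om)$ and the two half-spaces differ by a set of Gaussian measure $O(r)$. In the first integral, \eqref{n} and \eqref{tang} allow us to replace both weights by $\fn$ at the cost $O(B_1r)$.

Now insert \eqref{DPi}. By \eqref{n} and \eqref{avg}, $\int\fn\cE\dd u\lesssim B_2\omega$. The $x$-component of $\Pi\cP$ is
\[
e^{-\Lambda(\tb)}M_W(p,u)\,\Gamma,\qquad\Gamma=G(x)\Big(I-\frac{n(p)\otimes u}{n(p)\cdot u}\Big),
\]
and $\Gamma$ is bounded by \eqref{dtb}. As in Section 4, replacing $e^{-\Lambda(\tb)}M_W$ by $e^{-\nu\tb}\sqrt{2\pi}\mu$ costs $C\delta m\omega$. This proves (H3) with $\Phi=\fn e^{-\nu\tb}\sqrt{2\pi}\mu\,\Gamma$. Neither $\Phi$ nor $C_0$ depends on $\beta$ or on the solution.

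Proposition \ref{P:mix} now gives $m\lesssim B_2$ and $R=O(\cE)$. By \eqref{top} and $\lambda\lesssim\vv a$, we have $\cP\Db\tau=O(\cE)$ for near pairs, as we already had for far pairs. The conclusion follows from \eqref{DV}, \eqref{DB} and \eqref{DPi}.
\end{proof}

\section{Optimality of the velocity weight}

\begin{proposition}\label{P:sharp}
There are $T_W\in C^3(\p\Om)$, with $\|T_W-1\|_\infty$ arbitrarily small, such that for all $0<\beta<1$ and all $b<1+\beta$,
\[
\sup_{x\neq y\in\Om,\ 0<|v|\le1}|v|^b\,\fa^{1+\beta}\,\frac{|\nabla_vf(x,v)-\nabla_vf(y,v)|}{|x-y|^\beta}=\infty .
\]
\end{proposition}

\begin{proof}
The restriction of $Q(F,F)$ to $\gamma_-$ extends continuously to $v=0$. Let $\cQ(p)$ be its value at $(p,0)$.

\emph{Step 1: it suffices that $\cQ(p)\ne0$ for some $p$.} Take $v=-\rho\,n(p)$ and $x=p+tv$, with $t>0$ fixed and $\rho\to0$. Then $\tb=t$ and $\nabla_v\tb=t\,n(p)/\rho$. Also $\cV=O(\rho^{-1/2})$, by \eqref{sizes} and $d(p+sv)\sim\rho s$. So \eqref{formula} gives
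\[
\rho\,\nabla_vg(p+tv,v)\longrightarrow t\,e^{-\nu_F(p,0)t}\cQ(p)\,n(p).
\]
Choose two values of $t$ with different limits, and let $x,y$ be the corresponding points. Then $|x-y|\sim\rho$ and $\fa\sim1$. The quotient in the proposition is therefore at least $c\rho^{\,b-1-\beta}$, which tends to infinity.

\emph{Step 2: a wall with $\cQ\not\equiv0$.} Let $T_W=1+\epsilon\vartheta$ with $0\le\vartheta\le1$. All bounds below are uniform in $\vartheta$. We have $g=O(\epsilon\mu_0)$ and
\[
\gb(p,u)=\phi_p(u)+O(\epsilon^2\mu_0),\qquad\phi_p=\Big\{\sqrt{2\pi}\,\sigma(p)+\epsilon\vartheta(p)\Big(\frac{|u|^2}2-2\Big)\Big\}\mu .
\]
Hence $\cQ(p)=\int k_\mu(0,u)g(p,u)\dd u-\nu(0)\phi_p(0)+O(\epsilon^2)$. The functions $\phi_p$ and $k_\mu(0,\cdot)$ are radial, and $K_\mu\phi_p=\nu\phi_p$. So the incoming velocities contribute $\frac12\nu(0)\phi_p(0)+O(\epsilon^2)$ to the integral. With $c_0=\nu(0)\mu(0)>0$, we obtain
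\begin{equation}\label{Qp}
\begin{gathered}
\cQ(p)=c_0\epsilon\vartheta(p)+I(p)+O(\epsilon^2),\\
I(p)=\int_{n(p)\cdot u>0}\Big\{k_\mu(0,u)-c_0\sqrt{\pi/2}\;n(p)\cdot u\Big\}g(p,u)\dd u .
\end{gathered}
\end{equation}
Insert in $I$ the Duhamel formula
\[
g(p,u)=e^{-\nu\tb}\phi_{\xb(p,u)}(u)+\int_0^{\tb}e^{-\nu s}K_\mu g(p-su,u)\dd s+O(\epsilon^2\mu_1).
\]
Up to $O(\epsilon^2)$, $I(p)$ is then a sum of terms
\[
\int_{n(p)\cdot u>0}\Xi_p(u)\,\tau(\xb(p,u))\dd u\qquad\text{and}\qquad\iiint\Xi_p(s,u,u')\,\frac{\mathbf 1_\Om\, g}{\mu_1}(p-su,u')\dd u'\dd u\dd s,
\]
where $\tau$ is $\sigma$ or $\epsilon\vartheta$. The kernels $\Xi_p$ do not depend on $\epsilon$ or $\vartheta$, and are continuous in $p$ with values in $L^1$. The functions against which they are integrated are $O(\epsilon)$.

Fix $p_0$, and approximate each $\Xi_{p_0}$ in $L^1$ by a test function supported in $\{n(p_0)\cdot u>0\}$. With these test functions as kernels, \eqref{cov} and the substitution $y=p-su$ show that the integrals are Lipschitz in $p$ near $p_0$, with constant $O(\epsilon)$. So there is a point $p\ne p_0$, independent of $\epsilon$ and $\vartheta$, with
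\[
|I(p)-I(p_0)|\le\tfrac12c_0\epsilon+O(\epsilon^2).
\]
Choose $\vartheta\in C^3$ with $\vartheta(p)=1$ and $\vartheta(p_0)=0$. By \eqref{Qp}, $\cQ(p)\neq\cQ(p_0)$ for all small $\epsilon$, so one of the two is nonzero.
\end{proof}

\end{document}
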